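\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\LND}{LND}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{noname}[theorem]{}

\begin{document}

\title[Automorphisms of large irreducible representations]{Automorphisms of large irreducible representations and of their rings of invariants}
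\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 13N15, 14L30, 14R20}
\keywords{equivariant automorphism, locally nilpotent derivation, infinite transitivity, covariant, invariant theory}

\begin{abstract}
Let $G$ be a connected semisimple group over an algebraically closed field of characteristic zero, and let $V$ be an irreducible $G$-module which is self-dual, or on which $G$ acts through a product of groups $\SL_N$ and $\Sp_{2N}$. We show that, with finitely many exceptions for each $G$, the group of $G$-equivariant polynomial automorphisms of $V$ is infinitely transitive off a subset of codimension two. For every $G$ and all but finitely many irreducible $V$, the same holds after a bounded number of trivial summands are added to $V$. As a consequence, the rigid ring of invariants of the binary quintic has trivial Makar-Limanov invariant once five variables are adjoined.
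\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Given a connected semisimple group $G$ and a finite-dimensional $G$-module $V$, write $\Aut_G(V)$ for the group of polynomial automorphisms of $V$ which commute with $G$. Write $\SAut_G(V)$ for the subgroup generated by the $\G_a$-actions which commute with $G$. Both groups act on the ring of invariants $k[V]^G$ and on its spectrum $V\git G$. When $V$ is irreducible, the linear elements of $\Aut_G(V)$ are the scalars, and the basic question is what else this group contains.

Let $V_n$ be the $\SL_2$-module of binary forms of degree $n$, and let $Q_n=k[V_n]^{\SL_2}$. Working over $\C$, Kurth \cite{K1} proved that $\Aut_{\SL_2}(V_n)=\C^*$ for $n\le4$. He also proved that, for every $n$, an equivariant automorphism preserving the set of forms with distinct roots is a scalar. He obtained $\Aut_G(V)=\C^*$ for irreducible $\Theta$-representations \cite{K3}, and he found an irreducible module with nonlinear equivariant automorphisms, namely $\C^3\otimes\C^5\otimes\C^{13}$, whose group is $\C\rtimes\C^*$ \cite{K2}. Daigle and Freudenburg \cite{DF} settled the case $n=5$: the ring $Q_5$ is \emph{rigid}, meaning that it has no nonzero locally nilpotent derivation, and both $\Aut_k(Q_5)$ and $\Aut_{\SL_2}(V_5)$ are isomorphic to $k^*$. Schwarz \cite{S2} studied the lifting of automorphisms from $V\git G$ to $V$ for general large modules.

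In this paper we show that large modules behave in the opposite way to $V_5$. Our main results are Theorems \ref{main1} and \ref{main2}. Their consequences for rings of invariants and for spaces of forms are Corollaries \ref{cor1}--\ref{cor3}.

\medskip

Call $v\in V$ \emph{principal} if its orbit is closed and its stabilizer is the kernel of the action. Let $V_\pr$ be the set of principal points. Equivariant automorphisms permute the $G$-orbits, so the strongest transitivity that they can have is the following. A subgroup $H\subseteq\Aut_G(V)$ is \emph{infinitely transitive relative to $G$} on a subset $\Omega$, stable under $G$ and $H$, if for every $m\geq 1$ and any two $m$-tuples of points of $\Omega$, each consisting of points in pairwise distinct $G$-orbits, some element of $H$ carries the first tuple to the second.

Consider two conditions on an irreducible $G$-module $V$:
\begin{itemize}
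\item[(A)] $V$ is isomorphic to its dual.
\item[(B)] The image of $G$ in $\GL(V)$ is a direct product of groups $\SL_N$ and $\Sp_{2N}$.
\end{itemize}
Condition (A) holds for every $V$ if $G$ has no simple factor of type $A_n$ $(n\ge2)$, $D_{2n+1}$ or $E_6$. Condition (B) holds for every faithful module of $\SL_N$.

\begin{theorem}\label{main1}
For every connected semisimple group $G$ there is a constant $c(G)$ with the following property. Let $V$ be an irreducible $G$-module satisfying {\rm(A)} or {\rm(B)}, with $\dim V\ge c(G)$. Then there is an open subset $\Omega\subseteq V_\pr$, whose complement in $V$ has codimension at least $2$, on which $\SAut_G(V)$ is infinitely transitive relative to $G$.
\end{theorem}

The proof constructs covariants $\Phi:V\to W$, with $\dim W$ bounded in terms of $G$, whose fibers contain many affine subspaces. Translation along these subspaces gives equivariant automorphisms $v\mapsto v+tC(v)$. In case (A) the subspaces come from the Tsen--Lang theorem, and in case (B) from osculating spaces of the highest weight orbit.

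The idea of using linear subspaces along which a covariant is affine is due to Shepherd-Barron \cite{SB}. He, and later B\"ohning and von Bothmer \cite{BB}, used it to prove that moduli spaces of plane curves are rational, and our covariants in case (B) generalize theirs. Here we need automorphisms that are regular on all of $V$, and enough of them to span the tangent space. The final step to infinite transitivity uses a theorem of Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg \cite{AFKKZ}.

If a few variables with trivial action are adjoined, then conditions (A) and (B) can be dropped, and one obtains an exact criterion.

\begin{theorem}\label{main2}
Let $V$ and $W$ be generically free modules for a nontrivial connected semisimple group $G$. Let $n>\dim W$, and let $G$ act trivially on $k^n$. The following are equivalent.
\begin{itemize}
\item[{\bf(a)}] $V\setminus V_\pr$ has codimension at least $2$ in $V$.
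\item[{\bf(b)}] $\SAut_G(V\oplus k^n)$ is infinitely transitive relative to $G$ on $V_\pr\times k^n$.
\end{itemize}
\end{theorem}

Since $W$ may be fixed, $n$ depends only on $G$. By \cite[Corollary 11.6]{S1}, all but finitely many irreducible $G$-modules satisfy (a), with $G$ replaced by its image in $\GL(V)$. The proof moves points along lines that miss a set of codimension two, as in \cite{Wi}, and uses the new variables to keep a covariant constant.

The \emph{Makar-Limanov invariant} of a $k$-algebra is the intersection of the kernels of its locally nilpotent derivations. It is called trivial if it equals $k$.

\begin{corollary}\label{cor1}
Let $R=k[V]^G$ with $V$ as in Theorem \ref{main1}, or let $R=k[V]^G[t_1,\dots,t_n]$ with $V$ and $n$ as in Theorem \ref{main2}{\rm(a)}. Then a subgroup of $\Aut_k(R)$ generated by $\G_a$-actions is infinitely transitive on a dense open subset of ${\rm Spec}\,R$. In particular, $R$ has trivial Makar-Limanov invariant.
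\end{corollary}

\begin{corollary}\label{cor2}
Let $V$ be the $\SL_N$-module of forms of degree $d$ in $N\geq2$ variables, where $N=2$ or $\gcd(d,N)=1$. If $d$ is sufficiently large in terms of $N$, then the conclusion of Theorem \ref{main1} holds for $V$. In particular, a general form can be carried to a singular form by an equivariant automorphism of $V$.
\end{corollary}

\begin{corollary}\label{cor3}
For every $d\ge5$, the module $V_d$ satisfies Theorem \ref{main2}{\rm(b)}, with $n=5$ if $d$ is odd and $n=7$ if $d$ is even. In particular, although $Q_5$ is rigid, $Q_5[t_1,\dots,t_5]$ has trivial Makar-Limanov invariant.
\end{corollary}

Rigid rings that are not stably rigid were constructed by Dubouloz \cite{Du}. Corollary \ref{cor3} shows that the classical factorial ring $Q_5$ is such a ring.

\section{Preliminaries}

Throughout, $G$ is a connected semisimple group with center $Z$, almost simple factors $G_1,\dots,G_l$ and Lie algebra $\g=\bigoplus\g_i$. We write $U_j$ for the elements of order at most $j$ in the enveloping algebra of $\g$. A \emph{covariant} is an equivariant polynomial map. A property of a \emph{general} point holds on a dense open set. An action is \emph{generically free} if a general point has trivial stabilizer.

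\medskip
\paragraph{\bf Locally nilpotent derivations.}
For a $G$-module $X$, let $\LND_G(X)$ be the set of locally nilpotent derivations of $k[X]$ which commute with $G$. We regard them as vector fields, so that $\delta(x)\in X$ for $x\in X$.

We use three standard facts about a locally nilpotent derivation $\delta$ of an affine domain $R$; see \cite[Chapter 1]{Fr}. If $\delta h=0$, then $h\delta$ is locally nilpotent. If $h$ divides $\delta h$, then $\delta h=0$. The kernel of $\delta$ has transcendence degree at least $\dim R-1$.

\begin{theorem}[{\cite[Theorem 2.2]{AFKKZ}}]\label{AFKKZ}
Let $Y$ be an irreducible affine variety of dimension at least $2$. Let $H$ be the group generated by the flows of a set $\mathcal N$ of locally nilpotent derivations of $k[Y]$. Suppose that $\mathcal N$ is closed under conjugation by $H$, and that $h\delta\in\mathcal N$ whenever $\delta\in\mathcal N$ and $\delta h=0$. If $H$ has an open orbit, then it is infinitely transitive on that orbit.
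\end{theorem}

\paragraph{\bf Generically free actions.}
The next two lemmas collect known results.

\begin{lemma}\label{noname}
Let a linear algebraic group $\Gamma$ act generically freely on an irreducible variety $Y$.
\begin{itemize}
\item[{\bf(a)}] Every $\Gamma$-vector bundle on $Y$ has a basis of invariant sections over some dense open $\Gamma$-stable subset.
\item[{\bf(b)}] If $\Gamma$ is a product of groups $\SL_N$ and $\Sp_{2N}$, there is an equivariant rational map $Y\dashrightarrow\Gamma$, where $\Gamma$ acts on itself by left translation.
\end{itemize}
\end{lemma}

Part (a) is the no-name lemma \cite{BK,CS}. Part (b) holds because these groups are special in the sense of Serre \cite{Se}, so that the generic torsor is trivial.

\begin{lemma}\label{principal}
Let $X$ be a generically free $G$-module, with quotient map $\pi:X\to X\git G$.
\begin{itemize}
\item[{\bf(a)}] $X_\pr$ is open and dense, and $\pi^{-1}\pi(x)=Gx$ for $x\in X_\pr$.
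\item[{\bf(b)}] For each $G$-module $W$ there is a finite-dimensional space $\mathcal C$ of covariants $X\to W$ such that evaluation $\mathcal C\to W$ is surjective at every point of $X_\pr$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Popov's stability criterion \cite{Po} and Luna's slice theorem; see \cite{PV}.

Part (b). If $x$ is principal and $w\in W$, then $gx\mapsto gw$ is a morphism on the closed orbit $Gx\cong G$. It extends to a covariant because $G$ is reductive. The module of covariants is finitely generated over $k[X]^G$, and we let $\mathcal C$ be the span of a finite generating set.
\end{proof}

We also need a crude form of the well-known fact that large modules are generically free modulo the center.

\begin{lemma}\label{free}
Let $W$ be a $G$-module with $\dim W/W^{G_i}>2(\dim G)^2$ for all $i$. Then the stabilizer of a general point of $W$ is contained in $Z$.
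\end{lemma}

\begin{proof}
Let $g\in G\setminus Z$, and suppose that $g-1$ has rank at most $\dim G$ on $W$. Choose $i$ and $X\in\g_i$ such that $X'={\rm Ad}(g)X-X\ne0$. On $W$ we have
\[
X'=\big((g-1)X-X(g-1)\big)g^{-1},
\]
so $X'$ has rank at most $2\dim G$. Some conjugates of $X'$ form a basis of $\g_i$, and their common kernel is $W^{G_i}$. This contradicts the hypothesis.

Hence $W^g$ has codimension greater than $\dim G$ for all $g\notin Z$. The variety $\{(g,w)\mid g\notin Z,\ gw=w\}$ therefore has dimension less than $\dim W$.
\end{proof}

\paragraph{\bf A criterion for infinite transitivity.}
For a $G$-module $X$, let $\Omega(X)$ be the set of points $x$ such that the vectors $\delta(x)$, $\delta\in\LND_G(X)$, span $X$.

\begin{proposition}\label{criterion}
Let $X$ be a generically free $G$-module with $\dim X\ge\dim G+2$, and assume that $\Omega=\Omega(X)$ is not empty. Then:
\begin{itemize}
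\item[{\bf(a)}] $\Omega$ is an open subset of $X_\pr$ whose complement in $X$ has codimension at least $2$.
\item[{\bf(b)}] $H=\SAut_G(X)$ is infinitely transitive on the open subset $\pi(\Omega)$ of $X\git G$.
\item[{\bf(c)}] $H$ is infinitely transitive relative to $G$ on $\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Omega_m\subseteq X^m$ be the set of tuples at which the vectors $(\delta(x_1),\dots,\delta(x_m))$, $\delta\in\LND_G(X)$, span $X^m$. This set is open. It is stable under $G^m$ and under the diagonal action of $\Aut_G(X)$.

If $\delta_1,\dots,\delta_N$ give a basis at $\mathbf x\in\Omega_m$, then the map
\[
(t_1,\dots,t_N)\mapsto\exp(t_1\delta_1)\cdots\exp(t_N\delta_N)\,\mathbf x
\]
has bijective differential at $0$. So $H\mathbf x$ contains a dense open set. Any two $H$-orbits in $\Omega_m$ therefore meet, and $\Omega_m$ is either empty or a single $H$-orbit.

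Part (a). The orbit $\Omega=\Omega_1$ meets the $H$-stable set $X_\pr$, so it is contained in it. Suppose that $X\setminus\Omega$ has a component $\{h=0\}$, with $h$ irreducible. Every $\G_a$-subgroup of $H$ preserves this component. So $h$ divides $\delta h$, and $\delta h=0$, for all $\delta\in\LND_G(X)$. Then $dh$ vanishes on $\Omega$, which is absurd.

Part (b). The set $\pi(\Omega)$ is a dense constructible $H$-orbit, so it is open. Moreover $\dim X\git G=\dim X-\dim G\ge2$. Apply Theorem \ref{AFKKZ} to the restrictions to $k[X]^G$ of the elements of $\LND_G(X)$.

Part (c). Choose $\delta_1,\dots,\delta_n\in\LND_G(X)$ whose values at a general point form a basis of $X$. For each $i$, choose a nonconstant $h_i\in k[X]^G$ with $\delta_ih_i=0$. At a general tuple, each $h_i$ takes $m$ distinct values. By interpolation, the derivations $p(h_i)\delta_i$, $p\in k[t]$, span $X^m$ at that tuple. So $\Omega_m$ is not empty, and it contains a tuple $\mathbf y$ of points of $\Omega$ in distinct $G$-orbits.

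Let $\mathbf x$ be any other tuple of points of $\Omega$ in distinct $G$-orbits. By (b) and Lemma \ref{principal}(a), some element of $H$ sends $\mathbf x$ into $G^m\mathbf y\subseteq\Omega_m$. Hence $\mathbf x$ belongs to the single orbit $\Omega_m$.
\end{proof}

\paragraph{\bf Systems of quadrics.}
Let $q:A\to A'$ be a homogeneous quadratic map of vector spaces over a field $K\supseteq k$. Define $\rank q$ to be the least rank of a quadratic form $\xi\circ q$, where $\xi$ is a nonzero linear form on $A'\otimes\overline K$. By the Nullstellensatz, this number does not change under field extension.

\begin{proposition}\label{quadrics}
Let $K$ have transcendence degree at most $t$ over $k$. Let $\rho=\dim A'\geq1$ and $s\ge2\rho$, and assume that $\rank q\ge2^t\rho+(\rho+1)s+\rho$.
\begin{itemize}
\item[{\bf(a)}] There is an $s$-dimensional $K$-subspace $L\subseteq A$ such that $q(L)=0$ and $dq_a(L)=A'$ for general $a$.
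\item[{\bf(b)}] The variety $Y=q^{-1}(0)$ is geometrically irreducible, is rational over $K$, and spans $A$.
\end{itemize}
\end{proposition}

\begin{proof}
Over $\overline K$, the union of the radicals of the forms $\xi\circ q$, $\xi\neq0$, is a closed cone of codimension at least $\rank q-\rho+1$. Since $K$ is infinite, there is a $K$-subspace $A_0$ of dimension $2^t\rho+(\rho+1)s+1$ which meets this cone only in $0$, even over $\overline K$.

We build $L$ inside $A_0$. Suppose that $q$ vanishes on a subspace $L_j\subseteq A_0$ of dimension $j<s$. The space $\{a\in A_0\mid dq_a(L_j)=0\}$ contains $L_j$, and a complement of $L_j$ in it has dimension at least $\dim A_0-(\rho+1)j>2^t\rho$. By the theorem of Tsen, Lang and Nagata \cite{La,Na}, any $\rho$ quadratic forms over $K$ in more than $2^t\rho$ variables have a nontrivial common zero. Adjoining such a zero to $L_j$ gives $L_{j+1}$. Put $L=L_s$.

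Let $D=\{a\mid dq_a(L)\ne A'\}$. For each $\xi\ne0$, the condition $\xi(dq_a(L))=0$ defines a subspace of codimension $s$, since $L$ meets the radical of $\xi\circ q$ trivially. So $D$ has codimension at least $s-\rho+1>\rho$. This proves (a).

Every component of $Y_{\overline K}$ has codimension at most $\rho$, so $Y\setminus D$ is dense in $Y$. The set $D$ is stable under translation by $L$, and $q(a+x)=q(a)+dq_a(x)$ for $x\in L$. Hence $Y\setminus D$ is a Zariski locally trivial bundle of affine spaces over a dense open subset of $A/L$. It follows that $Y$ is geometrically irreducible and rational. It spans $A$ because it contains $L$ and dominates $A/L$.
\end{proof}

\begin{lemma}\label{rank}
Let $V$ be an irreducible $G$-module and let $M$ be a $G$-module of quadratic forms on $V$. Every nonzero element of $M$ has rank at least $\dim V/\dim M$.
\end{lemma}

\begin{proof}
The common radical of the translates of a nonzero form in $M$ is a proper submodule of $V$, so it is $0$. It is the intersection of the radicals of at most $\dim M$ translates.
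\end{proof}

\paragraph{\bf Osculating spaces.}
The following lemma is a version of the Wronskian criterion for linear independence.

\begin{lemma}\label{wronski}
Let $V$ be an irreducible $G$-module with highest weight vector $v_\lambda$, and let $S\subseteq V^*$ be a subspace of dimension at most $j+1$. For general $g\in G$, no nonzero element of $S$ vanishes on $gU_jv_\lambda$.
\end{lemma}

\begin{proof}
For $-1\le e\le j$, let $S_e(g)$ be the space of elements of $S$ which vanish on $gU_ev_\lambda$, where $U_{-1}=0$. Over a dense open subset of $G$, these spaces form a decreasing chain of subbundles of the trivial bundle with fiber $S$. Suppose that $S_j\ne0$. Then $S_e=S_{e+1}\ne0$ for some $e<j$.

Let $\xi$ be a local section of $S_{e+1}$, let $u\in U_e$, and let $X\in\g$ act as a left-invariant vector field. Differentiating $\xi(g)(guv_\lambda)=0$ gives
\[
(X\xi)(g)(guv_\lambda)=-\xi(g)(gXuv_\lambda)=0 .
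\]
So $X\xi$ is a section of $S_e=S_{e+1}$. A subbundle of a trivial bundle which is closed under differentiation is constant. The elements of this constant subspace vanish on $gv_\lambda$ for general $g$. These vectors span $V$, so $S_{e+1}=0$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}

We begin with the construction of equivariant $\G_a$-actions that is used in both cases of Theorem \ref{main1}.

\begin{setup}\label{setup}
Let $V$ be a faithful irreducible $G$-module, so that $Z$ acts on $V$ by a faithful character $\chi$. Let $\Phi:V\to W$ be a covariant.

We say that $\Phi$ is \emph{affine along} a subspace $L\subseteq V$ if $\partial_x\partial_y\Phi=0$ for all $x,y\in L$. In that case,
\begin{equation}\label{affine}
\Phi(v+x)=\Phi(v)+d\Phi_v(x)\quad\text{and}\quad d\Phi_{v+x}|_L=d\Phi_v|_L\qquad(v\in V,\ x\in L).
\end{equation}
We say that $L$ is \emph{transverse at} $v$ if $d\Phi_v(L)=W$.

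Call $\Phi$ \emph{ruled} if there are an irreducible $G$-variety $I$ and an equivariant morphism $i\mapsto L_i$, from $I$ to a Grassmannian of proper subspaces of $V$, such that:
\begin{itemize}
\item[(C1)] The stabilizer of a general point of $W$ is contained in $Z$.
\item[(C2)] $\Phi$ is affine along every $L_i$.
\item[(C3)] For general $v$, some $L_i$ is transverse at $v$, and the spaces $L_i\cap\ker d\Phi_v$, with $L_i$ transverse at $v$, span $\ker d\Phi_v$.
\item[(C4)] There are an irreducible variety $T$ with trivial $G$-action and an equivariant rational map $\sigma:W\times T\dashrightarrow I$ such that $(w,\tau)\mapsto(w,\sigma(w,\tau))$ is dominant.
\end{itemize}
\end{setup}

\begin{proposition}\label{flows}
If $\Phi$ is ruled, then $V$ is generically free. Moreover, for general $v$, the span of the vectors $\delta(v)$, $\delta\in\LND_G(V)$, contains $\ker d\Phi_v$.
\end{proposition}

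\begin{proof}
By (C3), $\Phi$ is dominant. Also by (C3), for some $n$ there is a nonempty open set of points $(v,i_1,\dots,i_n)\in V\times I^n$ such that all the $L_{i_a}$ are transverse at $v$ and the spaces $L_{i_a}\cap\ker d\Phi_v$ span $\ker d\Phi_v$.

By (C4), the map $\sigma(\Phi(v),\cdot):T\dashrightarrow I$ is dominant for general $v$. So there are $\tau_1,\dots,\tau_n\in T$ such that, for general $v$, the point
\[
\big(v,\sigma(\Phi(v),\tau_1),\dots,\sigma(\Phi(v),\tau_n)\big)
\]
is defined and lies in that open set. Fix one $\tau_a$, and write $L(w)=L_{\sigma(w,\tau_a)}$. This is an equivariant family of subspaces over a dense open $G$-stable set $W^\circ\subseteq W$. It suffices to show that, for general $v$, the space
\[
M_v=L(\Phi(v))\cap\ker d\Phi_v
\]
is spanned by values of elements of $\LND_G(V)$.

Define
\begin{align*}
V^\circ&=\{v\in V\mid\Phi(v)\in W^\circ,\ L(\Phi(v))\text{ is transverse at }v\},\\
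B&=\{(w,\bar u)\mid w\in W^\circ,\ \bar u\in V/L(w),\ L(w)\text{ is transverse at }u\}.
\end{align*}
By \eqref{affine}, $B$ is well defined. It is a dense open subset of a $G$-vector bundle of positive rank over $W^\circ$. The stabilizer of a general $w$ lies in $Z$, and it acts on $V/L(w)$ by the faithful character $\chi$. So $G$ acts generically freely on $B$.

Consider the equivariant morphism $\beta:V^\circ\to B$, $v\mapsto(\Phi(v),\bar v)$. By \eqref{affine}, $\beta$ is surjective and its fiber through $v$ is the affine space $v+M_v$. In particular, $V$ is generically free. Again by \eqref{affine}, the spaces $M_v$ are the pullback of a $G$-subbundle of $B\times V$. By Lemma \ref{noname}(a), this subbundle has a basis of invariant sections over a dense open $G$-stable set $B'$.

Pull back one of these sections to $V'=\beta^{-1}(B')$. We obtain an equivariant morphism $c:V'\to V$ which is constant on the fibers of $\beta$ and satisfies $c(v)\in M_v$. Write $c=C/h$ in lowest terms, with $h\in k[V]$ and $C:V\to V$ polynomial. Since $G$ has no nontrivial characters, $h$ is invariant and $C$ is a covariant.

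Since $c$ is regular on $V'$, the polynomial $h$ has no zero there. A polynomial with no zero on an affine space is constant. So $h$, and hence $C$, is constant on each fiber of $\beta$ in $V'$. Therefore
\[
C(v+tC(v))=C(v)\qquad(t\in k)
\]
holds on $V'$, and so on all of $V$. Thus $v\mapsto v+tC(v)$ is a $\G_a$-action on $V$ commuting with $G$. Its vector field takes the nonzero multiple $h(v)c(v)$ of $c(v)$ at each $v\in V'$. Applying this to each section in the basis completes the proof.
\end{proof}

In the next two propositions, \emph{bounded} means bounded in terms of $G$ alone. We put $a=2(\dim G)^2+1$. Let $\lambda=\sum\lambda_i\omega_i$ be the highest weight of $V$, written in terms of the fundamental weights. As $\dim V$ tends to infinity, so does $\max\lambda_i$.

A submodule $M\subseteq k[V]$ defines a covariant $V\to M^*$ by evaluation, and the image of this covariant spans $M^*$.

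\begin{proposition}\label{caseA}
Let $V$ be a faithful irreducible self-dual $G$-module of sufficiently large dimension. There are ruled covariants $\Phi_\nu:V\to W_\nu$, $\nu=1,2$, such that $(\Phi_1,\Phi_2)$ is dominant.
\end{proposition}

\begin{proof}
\emph{Step 1. Small modules of quadratic forms.} Let $\langle\ ,\ \rangle$ be the invariant bilinear form on $V$, with $\langle x,y\rangle=\varepsilon\langle y,x\rangle$ and $\varepsilon=\pm1$. For $b\ge1$, let $M(b)$ be the $G$-module of quadratic forms $v\mapsto\langle uv,v\rangle$, $u\in U_{2b}$. Then $\dim M(b)\le\dim U_{2b}$. We claim that
\begin{equation}\label{big}
\dim M(b)/M(b)^{G_i}\ge b\quad\text{for all $i$, provided that }\max\lambda_j\ge2b.
\end{equation}

Choose a simple coroot $Y$, lying in $\g_p$ say, with $\lambda(Y)\ge2b$. It has at least $2b+1$ eigenvalues on $V$, so the operators $1,Y,\dots,Y^{2b}$ are linearly independent. The equivariant map sending an operator $u$ to the form $\langle uv,v\rangle$ is injective on the operators whose adjoint is $\varepsilon u$. Elements of $\g$ are skew-adjoint. Consider the following $b$ operators:
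\begin{itemize}
\item if $i=p$, the powers $Y^e$ with $1\le e\le2b$ and $(-1)^e=\varepsilon$;
\item if $i\ne p$, the products $XY^e$ with $0\le e<2b$ and $(-1)^{e+1}=\varepsilon$, where $0\ne X\in\g_i$ is fixed.
\end{itemize}
Each of these operators $u$ has adjoint $\varepsilon u$. Write $V$ as a tensor product of nontrivial irreducible modules of the $\g_j$. By Schur's lemma, no nontrivial linear combination of the $b$ operators commutes with $G_i$. This proves \eqref{big}.

Let $M_1=M(a)$ and $M'=M(a+\dim M_1)$, and let $M_2$ be a $G$-stable complement of $M_1\cap M'$ in $M'$. Then $M_1\cap M_2=0$, both modules have bounded dimension, and $\dim M_\nu/M_\nu^{G_i}\ge a$ for all $i$. Let $\Phi_\nu:V\to W_\nu=M_\nu^*$ be evaluation.

Condition (C1) holds by Lemma \ref{free}. By Lemma \ref{rank}, the ranks of $\Phi_1$, $\Phi_2$ and $(\Phi_1,\Phi_2)$ tend to infinity with $\dim V$. So $(\Phi_1,\Phi_2)$ is dominant by Proposition \ref{quadrics}(a). From now on, fix $\nu$ and write $\Phi=\Phi_\nu$, $W=W_\nu$ and $r=\dim W$.

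\emph{Step 2. The family of subspaces.} Choose a $G$-module $E$ on which $Z$ acts by $\chi$ and whose dimension $s$ is bounded and at least $2r$. A sum of copies of one fixed module with central character $\chi$ will do. Consider the equivariant quadratic map
\[
q:\Hom(E,V)\to S^2E^*\otimes W,\qquad\ell\mapsto\Phi\circ\ell .
\]
A nonzero linear form on the target is nonzero on $\eta^2\otimes W$ for some $\eta\in E^*$. Restricting to the maps $\ell=\eta\otimes v$ shows that $\rank q\ge\rank\Phi$. The target of $q$ has bounded dimension. So, when $\dim V$ is large, the rank hypothesis of Proposition \ref{quadrics} holds in each application below.

Let $I$ be the set of injective maps $\ell$ in $Y_q=q^{-1}(0)$, and put $L_\ell=\ell(E)$. By Proposition \ref{quadrics}(a), applied to $\Phi$, the set $I$ is not empty, and for general $v$ some $L_\ell$ is transverse at $v$. By Proposition \ref{quadrics}(b), applied to $q$, the variety $Y_q$ is irreducible, so $I$ is a dense open subset of it. The quadratic map $\Phi$ vanishes on each $L_\ell$, so (C2) holds.

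\emph{Step 3. Condition {\rm(C3)}.} Let $v$ be a point at which some $L_\ell$ is transverse, and put $N=\ker d\Phi_v$. Fix $0\ne e\in E$, and let
\[
A_v=\{\ell\in\Hom(E,V)\mid\ell(e)\in N\}.
\]
This subspace has codimension $r$, so the restriction of $q$ to it has rank at least $\rank q-2r$. Hence $Y_q\cap A_v$ is irreducible and spans $A_v$.

The injective maps with image transverse at $v$ form an open subset of $Y_q\cap A_v$. This subset is not empty: a transverse $L_\ell$ meets $N$ nontrivially since $s>r$, and we may compose $\ell$ with an element of $\GL(E)$ to arrange that $\ell(e)\in N$. So this open subset also spans $A_v$. The corresponding vectors $\ell(e)\in L_\ell\cap N$ therefore span $N$.

\emph{Step 4. Condition {\rm(C4)}.} We have $\chi^2=1$, so $Z$ acts trivially on $W$, on $\Hom(E,V)$ and on $S^2E^*\otimes W$. By (C1), $G/Z$ acts generically freely on $W$. Put $F=k(W)$ and $K=F^G$, and let
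\[
A=(F\otimes\Hom(E,V))^G,\qquad A'=(F\otimes S^2E^*\otimes W)^G .
\]
By Lemma \ref{noname}(a), the map $q$ induces a quadratic map $q_K:A\to A'$ of $K$-vector spaces whose extension to $F$ is $F\otimes q$. In particular, $\rank q_K=\rank q$.

The field $K$ has transcendence degree at most $r$. By Proposition \ref{quadrics}(b), there is a dominant rational map $\A^n_K\dashrightarrow q_K^{-1}(0)$. In a $K$-basis $\ell_1,\ell_2,\dots$ of $A$, it has the form $\tau\mapsto\sum\varphi_j(\tau)\ell_j$ with $\varphi_j\in K(\tau)$. The $\ell_j$ are equivariant rational maps on $W$, and the coefficients of the $\varphi_j$ are invariant rational functions on $W$. So this expression defines an equivariant rational map $\sigma:W\times\A^n\dashrightarrow Y_q$.

Dominance is preserved by the extension of scalars from $K$ to $F$. Hence $(w,\tau)\mapsto(w,\sigma(w,\tau))$ is dominant, and (C4) holds with $T=\A^n$.
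\end{proof}

\begin{proposition}\label{caseB}
Let $G$ be a product of groups $\SL_N$ and $\Sp_{2N}$, and let $V$ be a faithful irreducible $G$-module of sufficiently large dimension. There are ruled covariants $\Phi_\nu:V\to W_\nu$, $\nu=1,2$, such that $(\Phi_1,\Phi_2)$ is dominant.
\end{proposition}

\begin{proof}
For a dominant weight $\mu$, let $V(\mu)$ be the irreducible module with highest weight vector $v_\mu$, and put $n_i=\dim V(\omega_i)$. Fix an integer $m\ge\max n_i$ which is prime to $|Z|$.

\emph{Step 1. Covariants of degree $m$.} To a form $P$ of degree $m$ on $V(\mu)$, with polarization $\widetilde P$, attach the function
\[
(g_1,\dots,g_m)\mapsto\widetilde P(g_1v_\mu,\dots,g_mv_\mu)
\]
on $G^m$. By the Borel--Weil theorem, this identifies $k[V(\mu)]_m$ with the space $S(\mu)$ of symmetric regular functions on $G^m$ which, in each variable, transform by the character $\mu$ under right translation by the Borel subgroup. The group $G$ acts by simultaneous left translation. We have $S(\mu)S(\mu')\subseteq S(\mu+\mu')$ in the domain $k[G^m]$.

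For each fundamental weight, put
\[
\Delta_i=\prod_{J}\det\big(g_pv_{\omega_i}\big)_{p\in J}^{\,2},
\]
where $J$ runs over the $n_i$-element subsets of $\{1,\dots,m\}$. This function is nonzero, symmetric and $G$-invariant, and it vanishes where $g_1=g_2$. It lies in $S(\kappa_i\omega_i)$ for some $\kappa_i>0$. After replacing the $\Delta_i$ by powers, we may assume that all the $\kappa_i$ equal one integer $\kappa$.

Given $b\ge1$, write $\lambda=\mu+\kappa\sum e_i\omega_i$ with integers $e_i\ge0$, where
\[
\mu_i=\lambda_i\ \text{ if }\lambda_i<b,\qquad b\le\mu_i<b+\kappa\ \text{ if }\lambda_i\ge b.
\]
The module $S(\mu)\cong S^m(V(\mu)^*)$ contains the Cartan power $V(m\mu)^*$. Multiplying it by $\prod\Delta_i^{e_i}$ gives a submodule
\[
M(b)\cong V(m\mu)^*\quad\text{of}\quad S(\lambda)=k[V]_m.
\]
Every $G_i$ acts nontrivially on this irreducible module, because $\mu_p\ne0$ whenever $\lambda_p\ne0$. Its dimension exceeds $b$ if $\max\lambda_p\ge b$.

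Let $M_1=M(a)$ and $M_2=M(a+\kappa)$. For large $V$, these are nonisomorphic irreducible modules of bounded dimension, so $M_1\cap M_2=0$. Let $\Phi_\nu:V\to W_\nu=M_\nu^*$ be evaluation. Condition (C1) holds by Lemma \ref{free}. The center acts on $W_\nu$ by the faithful character $\chi^m$, so $G$ acts generically freely on $W_\nu$.

\emph{Step 2. Conditions {\rm(C2)} and {\rm(C4)}.} Put $j=\dim M_1+\dim M_2$, a bounded number. Let $I=G$ and $L_g=gU_jv_\lambda$. For large $V$, the $L_g$ are proper subspaces, and $\max e_i\ge2j+1$ in the definitions of both $M_1$ and $M_2$.

Let $P\in M_1+M_2$. The corresponding function on $G^m$ vanishes to order at least $2j+1$ along $\{g_1=g_2\}$. Let $u_1,u_2\in U_j$ act on it as left-invariant differential operators in $g_1$ and $g_2$ respectively, and then put $g_1=g_2=g$. We obtain
\[
\widetilde P(gu_1v_\lambda,\ gu_2v_\lambda,\ g_3v_\lambda,\dots,g_mv_\lambda)=0 .
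\]
The orbit of $v_\lambda$ spans $V$. So $\partial_x\partial_yP=0$ for all $x,y\in L_g$, which is (C2).

By Lemma \ref{noname}(b), there is an equivariant rational map $\gamma:W_\nu\dashrightarrow G$. Condition (C4) holds with $T=G$ and $\sigma(w,\tau)=\gamma(w)\tau$.

\emph{Step 3. Dominance.} Let $\Psi=(\Phi_1,\Phi_2)$ and let $v$ be general. Apply Lemma \ref{wronski} to the image of the transpose of $d\Psi_v$. It gives $d\Psi_v(L_g)=d\Psi_v(V)$ for general $g$. By \eqref{affine}, $\Psi(V)$ contains the affine space $\Psi(v)+d\Psi_v(V)$.

The closure of $\Psi(V)$ is irreducible of dimension $\rank d\Psi_v$, so it equals this affine space. It contains $0$ and spans $W_1\oplus W_2$. Therefore $\Psi$ is dominant.

\emph{Step 4. Condition {\rm(C3)}.} Let $\Phi=\Phi_\nu$ and let $v$ be general. By Step 3, $L_g$ is transverse at $v$ for general $g$. Suppose that $\xi\in V^*$ vanishes on $L_g\cap\ker d\Phi_v$ whenever $L_g$ is transverse at $v$. The space
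\[
S=k\xi+\{\eta\circ d\Phi_v\mid\eta\in W_\nu^*\}
\]
has dimension at most $j+1$. Choose $g$ such that $L_g$ is transverse at $v$ and the conclusion of Lemma \ref{wronski} holds for $S$. There is an $\eta$ such that $\xi-\eta\circ d\Phi_v$ vanishes on $L_g$, so $\xi=\eta\circ d\Phi_v$. Thus $\xi$ vanishes on $\ker d\Phi_v$, and (C3) follows.
\end{proof}

\begin{noname}{\bf Proof of Theorem \ref{main1}.}
The group $G$ has only finitely many closed normal subgroups. So we may replace $G$ by its image and assume that $V$ is faithful. Let $\Phi_1,\Phi_2$ be given by Proposition \ref{caseA} or Proposition \ref{caseB}.

At a general point $v$, the differential of $(\Phi_1,\Phi_2)$ is surjective. Therefore
\[
\ker(d\Phi_1)_v+\ker(d\Phi_2)_v=V .
\]
By Proposition \ref{flows}, $V$ is generically free and $\Omega(V)$ is not empty. The theorem now follows from Proposition \ref{criterion}. \hfill$\qed$
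\end{noname}

\begin{noname}{\bf Proof of Theorem \ref{main2}.}
Put $X=V\oplus k^n$, so that $X_\pr=V_\pr\times k^n$.

Assume (b). If $X\setminus X_\pr$ had a component $\{h=0\}$, then $h$ would be fixed by $\SAut_G(X)$, as in the proof of Proposition \ref{criterion}(a). This is impossible for a group with a dense orbit. So (a) holds.

Assume (a). By Proposition \ref{criterion}, it suffices to show that $X_\pr\subseteq\Omega(X)$. The translations of $k^n$ are equivariant; they preserve $\Omega(X)$, and their vector fields span $k^n$. So it suffices to find, for each $v_0\in V_\pr$, a point $t_0\in k^n$ such that the $V$-components of the vectors $\delta(v_0,t_0)$, $\delta\in\LND_G(X)$, span $V$. We may assume that $n=r+1$, where $r=\dim W$.

\emph{Step 1. A matrix of covariants.} Let $\mathcal C$ be a space of covariants $V\to W$ as in Lemma \ref{principal}(b). Regard $\Lambda\in\mathcal C^{r+1}$ as a covariant $V\to\Hom(k^{r+1},W)$. Its maximal minors are invariants, since $G$ acts on $W$ with determinant $1$. Let $f_1,f_2$ be two of them.

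At each principal point, the evaluation map $\mathcal C^{r+1}\to\Hom(k^{r+1},W)$ is surjective. Hence the equations $f_1=f_2=0$ define a subset of codimension $2$ in $V_\pr\times\mathcal C^{r+1}$. Using (a), we see that for general $\Lambda$ the set
\[
D=\{v\in V\mid f_1(v)=f_2(v)=0\}
\]
has codimension at least $2$, and that $f_1(v_0)f_2(v_0)\ne0$. Fix such a $\Lambda$. The $f_i$ are nonconstant, since $\Lambda(0)$ has its image in $W^G\ne W$. Define
\[
\Theta:X\to V\times W,\qquad\Theta(v,t)=(v,\Lambda(v)t).
\]
Choose $w_0\in W_\pr$, and choose $t_0$ with $\Lambda(v_0)t_0=w_0$.

\emph{Step 2. A flow on $V\times W$.} Let $x\in V$ be general. Then the line $v_0+kx$ misses $D$, and the top homogeneous parts of $f_1$ and $f_2$ do not vanish at $x$. By Lemma \ref{principal}(b), there is a covariant $\ell:W\to V$ with $\ell(w_0)=x$. Let $\partial$ be the equivariant locally nilpotent derivation of $k[V\times W]$ whose flow is $(v,w)\mapsto(v+\tau\ell(w),w)$. Put
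\[
h={\rm Res}_\tau\big(f_1(v+\tau\ell(w)),\ f_2(v+\tau\ell(w))\big)\in k[V\times W]^G .
\]
We have $h(v_0,w_0)\ne0$ by the choice of $x$. We have $\partial h=0$, because the resultant is unchanged by a translation of $\tau$. Setting $\tau=0$ in the B\'ezout identity for the resultant gives
\[
h=a_1f_1+a_2f_2,\qquad a_1,a_2\in k[V\times W]^G .
\]
The open set $O=\{h\ne0\}$ is stable under $G$ and under the flow.

\emph{Step 3. Lifting the flow.} By Cramer's rule, there are covariants $\Lambda_i:V\to\Hom(W,k^{r+1})$ with $\Lambda\Lambda_i=f_i\cdot{\rm id}_W$. So
\[
\Lambda'=(a_1\Lambda_1+a_2\Lambda_2)/h
\]
is an equivariant right inverse of $\Lambda$ on $O$. The vector $p(v)$ of signed maximal minors of $\Lambda(v)$ is invariant. On $O$ it is nowhere zero and spans $\ker\Lambda(v)$. Hence
\[
O\times\A^1\to\Theta^{-1}(O),\qquad(v,w,z)\mapsto\big(v,\ \Lambda'(v,w)w+zp(v)\big)
\]
is a $G$-equivariant isomorphism over $O$.

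Extend $\partial$ to $O\times\A^1$ by $\partial z=0$, and transport it by this isomorphism. The result is an equivariant locally nilpotent derivation $\delta_0$ of the localization $k[X]_{h\circ\Theta}$, and it kills $h\circ\Theta$. For large $e$, the derivation $\delta=(h\circ\Theta)^e\delta_0$ maps $k[X]$ into itself, so $\delta\in\LND_G(X)$.

The $V$-component of $\delta(v_0,t_0)$ is $h(v_0,w_0)^ex$. Since $x$ was general, these vectors span $V$. \hfill$\qed$
\end{noname}

\begin{noname}{\bf Proof of Corollaries \ref{cor1} and \ref{cor2}.}
In the proofs of both theorems, we verified the hypotheses of Proposition \ref{criterion}. Part (b) of that proposition gives the first assertion of Corollary \ref{cor1}. A function killed by all locally nilpotent derivations is constant on the open orbit, which gives the second.

In Corollary \ref{cor2}, the module satisfies (A) if $N=2$. If $\gcd(d,N)=1$, it is faithful and satisfies (B). The singular forms make up a hypersurface, which must meet $\Omega$. \hfill$\qed$
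\end{noname}

\begin{noname}{\bf Proof of Corollary \ref{cor3}.}
For odd $d$, take $G=\SL_2$ and $W=V_1\oplus V_1$. For even $d$, take $G=\PGL_2$ and $W=V_2\oplus V_2$. We must show that the forms which are not principal lie in a set of dimension at most $d-1$.

The forms with a root of multiplicity at least $d/2$ make up a set of dimension $\lfloor d/2\rfloor+2\le d-1$. By the Hilbert--Mumford criterion, any other form has closed orbit and finite stabilizer. If such a form is not principal, it is fixed by a conjugate of ${\rm diag}(\zeta,\zeta^{-1})\in\SL_2$ with $\zeta^2\ne1$.

The fixed space of this diagonal matrix is spanned by the monomials $x^{d-i}y^i$ with $\zeta^{d-2i}=1$. These values of $i$ are congruent modulo the order of $\zeta^2$. So there are at most $\lfloor d/2\rfloor+1\le d-3$ of them when $d\ge7$. There are at most $2$ of them when $d=5$, and at most $3$ when $d=6$, as one sees by treating $\zeta^2=-1$ separately.

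Only finitely many fixed spaces occur. Each has dimension at most $d-3$ and is stable under the diagonal torus, so the union of its translates has dimension at most $d-1$. The corollary follows from Theorem \ref{main2} and Corollary \ref{cor1}, together with the rigidity of $Q_5$ proved in \cite{DF}. \hfill$\qed$
\end{noname}

\section{Remarks on ternary forms}

Theorem \ref{main1} leaves out the modules which satisfy neither (A) nor (B), and for these we have only Theorem \ref{main2}. The simplest such family consists of the ternary forms of degree $d$ divisible by $3$, on which $\SL_3$ acts through $\PGL_3$.

Neither construction applies to this family. The group $\PGL_3$ is not special, so Lemma \ref{noname}(b) is not available. There is also no quadratic covariant with a small target. Indeed, the irreducible summands of $S^2V$ have highest weights $(p,q)$ with $p+2q=2d$, and so have dimension
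\[
\tfrac12(p+1)(q+1)(p+q+2)\ge\tfrac12(d+1)(d+2)=\dim V .
\]
We do not know whether the rings of invariants of these forms are rigid when $d$ is large. By Theorem \ref{main2}, at most finitely many of them are stably rigid.

Two questions also remain in the cases covered by Theorem \ref{main1}. Our argument yields a very large value of $c(G)$, and it does not identify the exceptional modules. It also does not decide whether $\Omega$ is all of $V_\pr$ for large $V$, as it is in Theorem \ref{main2}.

\begin{thebibliography}{99}

\bibitem{AFKKZ} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and M. Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. 162 (2013), 767--823.

\bibitem{BK} F. Bogomolov and P. Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. 126 (1985), 584--589.

\bibitem{BB} C. B\"ohning and H.-C. Graf von Bothmer, \emph{Rationality of the moduli spaces of plane curves of sufficiently large degree}, Invent. Math. 179 (2010), 159--173.

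\bibitem{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 113--186.

\bibitem{DF} D. Daigle and G. Freudenburg, \emph{Automorphisms of the ring of invariants of the binary quintic representation of $\SL_2$}, arXiv preprint, March 2024.

\bibitem{Du} A. Dubouloz, \emph{Rigid affine surfaces with isomorphic $\A^2$-cylinders}, Kyoto J. Math. 59 (2019), 181--193.

\bibitem{Fr} G. Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, 2nd ed., Springer, 2017.

\bibitem{K1} A. Kurth, \emph{$\SL_2$-equivariant polynomial automorphisms of the binary forms}, Ann. Inst. Fourier 47 (1997), 585--597.

\bibitem{K2} A. Kurth, \emph{Nonlinear equivariant automorphisms}, Manuscripta Math. 94 (1997), 327--335.

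\bibitem{K3} A. Kurth, \emph{Equivariant polynomial automorphisms of $\Theta$-representations}, Canad. J. Math. 50 (1998), 378--400.

\bibitem{La} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952), 373--390.

\bibitem{Na} M. Nagata, \emph{Note on a paper of Lang concerning quasi algebraic closure}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 30 (1957), 237--241.

\bibitem{Po} V. L. Popov, \emph{Stability criteria for the action of a semisimple group on a factorial manifold}, Math. USSR Izv. 4 (1970), 527--535.

\bibitem{PV} V. L. Popov and E. B. Vinberg, \emph{Invariant theory}, in: Algebraic geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{S1} G. W. Schwarz, \emph{Lifting differential operators from orbit spaces}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 253--305.

\bibitem{S2} G. W. Schwarz, \emph{Quotients, automorphisms and differential operators}, J. London Math. Soc. 89 (2014), 169--193.

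\bibitem{Se} J.-P. Serre, \emph{Espaces fibr\'es alg\'ebriques}, S\'eminaire Claude Chevalley 3 (1958), expos\'e 1.

\bibitem{SB} N. I. Shepherd-Barron, \emph{The rationality of some moduli spaces of plane curves}, Compositio Math. 67 (1988), 51--88.

\bibitem{Wi} J. Winkelmann, \emph{On automorphisms of complements of analytic subsets in $\C^n$}, Math. Z. 204 (1990), 117--127.

\end{thebibliography}

\end{document}
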